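\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spx}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rig}{\mathfrak{C}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sk}{Sk}
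\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\bw}{bw}

\title[Finite localizations of finite direct categories]{Characterization of the finite categories that are localizations of finite direct categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sato showed that every finite Reedy category is an $(\infty,1)$-categorical localization of a finite direct category. We determine all finite categories $C$ with this property: they are those in which idempotents split and whose category ring $\Z C$ has finite global dimension. We also show that the least possible height of the direct category is the Baues--Wirsching dimension of $C$ whenever that dimension is at least $4$, and that this can fail in dimension $3$. For the truncated simplex category $\Spx_{\le n}$ with $n\ge2$, we give an explicit finite poset of the least possible height, which is $n$.
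\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Our purpose is to establish the theorem below. Localizations are always meant in the $(\infty,1)$-categorical sense, and the \emph{height} of a finite direct category is the greatest length of a composable string of non-identity morphisms.

\begin{theorem}\label{thm:main}
For a non-empty finite category $C$, the following are equivalent:
\begin{enumerate}
\item $C$ is a localization of a finite direct category.
\item $C$ is a localization of a finite poset.
\item The nerve of $C$ is categorically equivalent to a finite simplicial set.
\item Idempotents split in $C$, and the ring $\Z C$ has finite global dimension.
\item Idempotents split in $C$, and the algebra $\F_pC$ has finite global dimension for every prime $p$.
\end{enumerate}
Suppose that these conditions hold. Let $h(C)$ be the least height of a category as in \textup{(1)}; it is also the least height of a poset as in \textup{(2)}. Then
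\[
\bw(C)\le h(C)\le\max\{4,\bw(C)\},\qquad g(C)\le\bw(C)\le g(C)+2\ell(C).
\]
Here $\bw(C)$ is the Baues--Wirsching dimension, $g(C)=\sup_p\gld\F_pC$, and $\ell(C)$ is the greatest length of a chain of proper retracts in $C$. The constant $4$ cannot be lowered.
\end{theorem}

The closest earlier result gives a sufficient condition:

\begin{theorem}[Preceding result; Sato \cite{Sato}]\label{thm:sato}
Every Reedy category $C$ is a localization of an explicit direct category $\Down(C)$, which is finite if $C$ is finite.
\end{theorem}

If finiteness is not required, no hypothesis is needed; see Barwick--Kan \cite{BK} and Lurie \cite[Tag 02MD]{Kerodon}. Finiteness matters in homotopy type theory, where a diagram over a finite direct category is a finite list of dependent types \cite{KS,Sato}. The height is the depth of the dependencies in this list.

Idempotents split in a Reedy category \cite{BR}. The algebra of a finite Reedy category over a field is quasi-hereditary \cite{DS}, and so has finite global dimension. Thus Theorem~\ref{thm:main} contains the existence statement of Theorem~\ref{thm:sato} for finite $C$. It applies to strictly more categories: in Section~\ref{sec:examples} we obtain a non-Reedy example from every finite poset that is acyclic but not contractible.

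Unlike $\Down(C)$, the poset in Theorem~\ref{thm:main} depends on choices. The theorem also leaves the exact value of $h(C)\le4$ open when $\bw(C)\le3$. For the truncated simplex categories, which motivated \cite{Sato}, both limitations can be removed:

\begin{theorem}\label{thm:simplex}
Let $\Phi_n$ be the poset of non-empty subgraphs of the path with vertices $0,1,\dots,n$. Taking connected components defines a localization $\pi_0\colon\Phi_n\to\Spx_{\le n}$. For $n\ge2$, an explicit poset of chains in $\Phi_n$ has height $n$ and localizes to $\Spx_{\le n}$, and $h(\Spx_{\le n})=n$.
\end{theorem}

So $n$-truncated simplicial objects need no greater height than $n$-truncated semisimplicial ones. For comparison, the objects of $\Down(\Spx_{\le n})$ are the strings of non-identity surjections. There are at least $n!$ of them, and the height is at least $2n$. The poset $\Phi_n$ has $\mathrm{Fib}_{2n+3}-1$ elements, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$.

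Here is the idea of the proof of Theorem~\ref{thm:main}. A localization from a finite direct category gives a finite free resolution of the constant module $\Z$ on the twisted arrow category of $C$. Conversely, we realize such a resolution by attaching cells to a category. The problem is then to decide when the resolution exists, and we solve it by inductions along the retract order on objects.

Several ingredients are borrowed. The cell attachments follow Eilenberg--Ganea \cite{EG} and Wall \cite{Wall}. The use of the twisted arrow category to detect equivalences of $(\infty,1)$-categories is due to Harpaz, Nuiten and Prasma \cite{HPN}; Lemma~\ref{lem:hurewicz} is a cellular form of their Hurewicz principle. The necessity of finite global dimension is close to a lemma of Volpe on presheaves over strongly finite $\infty$-categories \cite[Section 2]{Volpe}. Sufficiency has a linear analogue in the theorem of To\"en and Vaqui\'e that smooth and proper dg algebras are of finite type \cite{TV}. The poset $\Phi_n$ is a finite counterpart of the poset of disjoint unions of open intervals in $\mathbb{R}$, whose localization is used in factorization homology \cite{AF}.

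The paper is arranged as follows. Section~\ref{sec:prelim} fixes terminology and lists the results we quote. Section~\ref{sec:modules} contains the algebra. Section~\ref{sec:necessity} derives the necessary conditions. Sections~\ref{sec:cells} and~\ref{sec:posets} construct first a finite simplicial set and then a finite poset. Section~\ref{sec:simplex} proves Theorem~\ref{thm:simplex}, and Section~\ref{sec:examples} gives the examples. The proof of Theorem~\ref{thm:main} is assembled in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We work in classical set theory. The letter $C$ always denotes a non-empty finite category.

\subsection{Categories and modules}

Let $E$ be a finite category and $k$ a commutative ring.
\begin{itemize}
\item The algebra $kE$ has the morphisms of $E$ as a basis. The product is composition where defined and zero otherwise. Left and right modules are identified with covariant and contravariant functors from $E$ to $k$-modules.
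\item We put $F_x=\Z E(x,-)$. A $\Z E$-module is \emph{finite free} if it is a finite direct sum of such modules. It is \emph{stably free} if its sum with some finite free module is finite free. It is a \emph{lattice} if it is finitely generated and free as an abelian group.
\item We write $x\preceq y$ if $x$ is a retract of $y$. An element of a finite monoid with a one-sided inverse is invertible, so $\preceq$ is a partial order when $E$ is skeletal.
\item We call $E$ \emph{rigid} if idempotents split in $E$ and every isomorphism is an identity.
\end{itemize}

We use the following standard fact about an idempotent $e$ of a finite-dimensional algebra $A$; see \cite[Chapter 4]{Steinberg} for this setting. Each $eAe$-module $V$ is isomorphic to $eM$ for an $A$-module $M$ that has no non-zero submodule or quotient killed by $e$. This $M$ is unique up to isomorphism, being the image of $Ae\otimes_{eAe}V\to\Hom_{eAe}(eA,V)$. It is simple if and only if $V$ is. We call it the \emph{intermediate extension} of $V$.

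In a Reedy category $(C,C_-,C_+)$, uniqueness of factorizations shows that $vu\in C_+$ implies $u\in C_+$, and that $vu\in C_-$ implies $v\in C_-$. We refer to this as \emph{cancellation}.

\subsection{The twisted arrow category}

The objects of $\Tw C$ are the morphisms of $C$. A morphism $f\to f'$ is a pair $(a,b)$ with $f'=bfa$. A module over $\Z\Tw C$ is the same as a $\Z C$-bimodule $M=\bigoplus_fM(f)$ graded by the morphisms of $C$, so that $bM(f)a\subseteq M(bfa)$. The constant module $\Z$ corresponds to the bimodule $\Z C$. For $f\colon x\to y$, the module $F_f$ has underlying bimodule $\Z C\,\id_y\otimes\id_x\Z C$.

\begin{definition}[\cite{BW}]
The \emph{Baues--Wirsching dimension} $\bw(C)$ is the projective dimension of the constant module $\Z$ over $\Z\Tw C$.
\end{definition}

If $C$ is rigid, then so is $\Tw C$. The condition on isomorphisms is clear. If $(a,b)$ is an idempotent of $f$, write $a=ir$ and $b=js$ with $ri$ and $sj$ identities. Then $(i,s)\colon f\to sfi$ and $(r,j)\colon sfi\to f$ split it.

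Let $q\colon D\to C$ be a functor and $f\colon x\to y$ a morphism of $C$. Let $D_f$ be the category of triples $(d,\,a\colon x\to qd,\,b\colon qd\to y)$ with $ba=f$. Its morphisms are the morphisms of $D$ compatible with $a$ and $b$. The normalized chain complexes of the nerves $\N D_f$ form an augmented complex $R(D)\to\Z$ of $\Z\Tw C$-modules, and
\[
R_m(D)=\bigoplus_\sigma F_{|\sigma|}.
\]
Here $\sigma$ ranges over the non-degenerate $m$-simplices of $\N D$, and $|\sigma|$ is the image under $q$ of the composite of $\sigma$. When $q=\id_C$, each $C_f$ has an initial object. Hence $R(C)$ is a projective resolution of $\Z$.

\subsection{Simplicial sets and localizations}

A simplicial map $X\to Y$ is a \emph{localization} at a set $W$ of edges if, for each quasicategory $\mathcal{Q}$, it identifies $\Fun(Y,\mathcal{Q})$ up to equivalence with the full subcategory of $\Fun(X,\mathcal{Q})$ on the maps that invert $W$. Localizations are cofinal. A map is a \emph{universal localization} if each of its pullbacks is a localization. We quote the following from \cite{Kerodon}.
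\begin{enumerate}
\item[(L1)] Universal localizations are closed under composition and opposites. A universal localization followed by a localization is a localization. A cartesian fibration with weakly contractible fibres is a universal localization. (See the section with Tag 02LZ.)
\item[(L2)] The last vertex map $\Sd X\to X$ is a universal localization (Tag 02ME).
\item[(L3)] If $r\colon X\to Y$ has a section $s$ and there is a homotopy over $Y$ from $\id_X$ to $sr$, then $r$ is a universal localization (Tag 04JT).
\item[(L4)] If a map from a span $X_1\leftarrow X_0\hookrightarrow X_2$ to a span $Y_1\leftarrow Y_0\hookrightarrow Y_2$ consists of universal localizations, then the map of pushouts is one (Tag 02MA).
\end{enumerate}

\subsection{Cell categories}

For a space $X$, let $[1]_X$ be the topological category with objects $0,1$, with $\Map(0,1)=X$, and with no other non-identity morphisms. To \emph{attach an $m$-cell} to a topological category $A$, for $m\ge1$, is to form the pushout of $[1]_{S^{m-2}}\to[1]_{D^{m-1}}$ along a map $S^{m-2}\to A(x,y)$.

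A \emph{cell category} is built from a finite discrete category by attaching cells in order of dimension, finitely many in each dimension, along cellular maps. Its mapping spaces are CW complexes. Their cells are the composable words in the attached cells, an $m$-cell contributing $m-1$ to the dimension of a word. Composition is cellular and concatenates words.

We use the standard equivalence between quasicategories and topological categories \cite[Section 2.2]{HTT}, \cite{BM}, and write $\rig[K]$ for the topological category associated with a simplicial set $K$. If $K$ has finitely many simplices in each dimension, then $\rig[K]$ is a cell category with one $m$-cell for each non-degenerate $m$-simplex, $m\ge1$. The functor $\rig[\N C]\to C$ is a weak equivalence. Attaching a cell to a cell category is a homotopy pushout.

\section{Modules over a finite category}\label{sec:modules}

The goal of this section is Proposition~\ref{prop:algebra}, which converts the hypotheses on global dimension into information about $\Tw C$.

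\subsection{Simple and projective modules}

In this subsection, $E$ is a finite skeletal category in which idempotents split.

\begin{lemma}\label{lem:nil}
A product of more than $\#\End(x)$ non-invertible endomorphisms of $x\in E$ factors through a proper retract of $x$.
\end{lemma}
\begin{proof}
Two initial segments of the product are equal, so some initial segment $w$ satisfies $w=wv$ with $v$ non-invertible. A power $v^m$ is an idempotent other than $\id_x$. It splits, and $w=wv^m$.
\end{proof}

The next lemma is the Clifford--Munn--Ponizovskii theorem \cite[Chapter 5]{Steinberg}, stated for categories.

\begin{lemma}\label{lem:simple}
Let $k$ be a field. The isomorphism classes of simple $kE$-modules correspond bijectively to the pairs $(x,V)$, where $V$ is an isomorphism class of simple $k\Aut(x)$-modules. The module $S_{x,V}$ has value $V$ at $x$, on which the non-invertible endomorphisms act by zero. It vanishes at $y$ unless $x\preceq y$.
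\end{lemma}
\begin{proof}
Regard $V$ as a $k\End(x)$-module as indicated, and let $S_{x,V}$ be its intermediate extension. If $S_{x,V}(y)\ne0$, then by simplicity some composite $x\to y\to x$ acts non-trivially on $V$. This composite is invertible, so $x\preceq y$. In particular, the module determines the pair.

Given any simple module $S$, choose a $\preceq$-minimal $x$ with $S(x)\neq0$. The non-invertible endomorphisms span an ideal of $k\End(x)$. By Lemma~\ref{lem:nil} it acts nilpotently on the simple module $S(x)$, hence by zero. So $S\cong S_{x,S(x)}$.
\end{proof}

When $E$ is rigid, we write $S_x$ for the unique simple module belonging to $x$.

\begin{lemma}\label{lem:k0}
The rank of $K_0(\Z E)$ is at most $\#\Ob E$. If $E$ is rigid, every finitely generated projective $\Z E$-module is stably free.
\end{lemma}
\begin{proof}
Let $x$ be $\preceq$-maximal and let $E'$ be the full subcategory on the other objects. Idempotents split in $E'$. Put $\Lambda=\Z E$ and $e=1-\id_x$, so that $e\Lambda e=\Z E'$, and let a bar denote reduction modulo $\Lambda e\Lambda$. By maximality, no automorphism of $x$ factors through $E'$. Thus $\bar\Lambda$ surjects onto $\Z\Aut(x)$. The kernel is nilpotent by Lemma~\ref{lem:nil}, so these two rings have the same $K_0$. We claim that
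\[
K_0(\Z E')\longrightarrow K_0(\Z E)\longrightarrow K_0(\Z\Aut(x))
\]
is exact.

The composite is zero. An element of the kernel of the second map can be written as $[P']-[P]$ with $\bar P\cong\bar P'$. Lift this isomorphism to $P\to P'$. The cokernel has zero reduction, so it is generated by finitely many elements fixed by $e$. We obtain a surjection $P\oplus(\Lambda e)^m\to P'$. Its kernel $P''$ is finitely generated projective, and $\bar P''=0$. Hence $P''$ is a quotient, and so a summand, of some $(\Lambda e)^{m'}$. Therefore $[P']-[P]=m[\Lambda e]-[P'']$ comes from $K_0(e\Lambda e)$.

By Swan's theorem \cite{Swan}, $K_0(\Z G)$ has rank one for every finite group $G$. The first assertion follows by induction on $\#\Ob E$. If $E$ is rigid, the last group in the sequence is $\Z$, generated by the image of $[F_x]$. By induction, the classes $[F_y]$ generate $K_0(\Z E)$. This gives the second assertion.
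\end{proof}

\subsection{Comparison of dimensions}

We first recall how to pass between $\Z$ and the fields $\F_p$.

\begin{lemma}\label{lem:lattice}
Let $E$ be any finite category and $M$ a $\Z E$-lattice. Then
\[
\pd_{\Z E}M=\sup_p\,\pd_{\F_pE}(M/pM),
\]
and the supremum is finite if each of its terms is finite.
\end{lemma}
\begin{proof}
Take a resolution $P_\bullet\to M$ by finitely generated projectives. Its syzygies $\Omega_0=M,\Omega_1,\dots$ are lattices. So it remains exact modulo $p$, which proves the inequality $\ge$. The finitely generated abelian group
\[
X_m=\Ext^{m+1}_{\Z E}(M,\Omega_{m+1})=\Ext^1_{\Z E}(\Omega_m,\Omega_{m+1})
\]
contains the class of $0\to\Omega_{m+1}\to P_m\to\Omega_m\to0$. The long exact sequence for multiplication by $p$ embeds $X_m/pX_m$ in $\Ext^{m+1}_{\F_pE}(M/pM,\Omega_{m+1}/p\Omega_{m+1})$.

If $\pd(M/pM)\le m$ for all $p$, then $X_m=0$ and $\Omega_m$ is projective. If this bound holds for one prime, then $X_m$ is finite. The extension then splits modulo every prime not dividing $\#X_m$, so the bound holds for all but finitely many primes.
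\end{proof}

The following lemma is the central step. Roughly, it separates the simple modules belonging to parallel morphisms of $C$, at a cost of one degree for each step in the retract order of $C^{\op}\times C$.

\begin{lemma}\label{lem:compare}
If $C$ is rigid and $k$ is a field, then
\[
\pd_{k\Tw C}k\le\gld kC+2\ell(C).
\]
\end{lemma}
\begin{proof}
Assume that $g=\gld kC$ is finite. Order the pairs of objects of $C$ by the product of the retract orders. Let $\delta(x,y)\le2\ell(C)$ be the greatest length of a strictly ascending chain that starts at $(x,y)$. By Lemma~\ref{lem:simple} for the rigid category $(\Tw C)^{\op}$, there is one simple right $k\Tw C$-module $T_f$ for each morphism $f$. It suffices to prove that
\[
\Tor_i^{k\Tw C}(T_f,k)=0\qquad\text{for }f\colon x\to y\text{ and }i>g+\delta(x,y).
\]
We use induction on $\delta=\delta(x,y)$.

Let $S_x$ be the simple left $kC$-module at $x$, and $S'_y$ the simple right $kC$-module at $y$. Define a right $k\Tw C$-module by
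\[
M(f'\colon x'\to y')=S'_y(y')\otimes_kS_x(x').
\]
Tensoring $M$ with $R(C)$ gives the normalized two-sided bar complex of $S'_y$ and $S_x$. Hence
\[
\Tor_i^{k\Tw C}(M,k)=\Tor_i^{kC}(S'_y,S_x)=0\qquad\text{for }i>g.
\]

Let $U\subseteq\Tw C$ be the full subcategory on $C(x,y)$. On $U$, the module $M$ has one-dimensional values, and every non-identity morphism acts by zero. No object of $U$ is a retract of another, since endomorphisms in $C$ with a one-sided inverse are identities. Thus $M$ and $\bigoplus_{f\in U}T_f$ have isomorphic restrictions to $U$.

Let $M'\subseteq M$ be the submodule generated by the values on $U$. Let $M''\subseteq M'$ be the largest submodule vanishing on $U$. Uniqueness of intermediate extensions gives
\[
M'/M''\cong\bigoplus_{f\in U}T_f.
\]
The modules $M''$ and $M/M'$ vanish at $f'\colon x'\to y'$ unless $(x',y')$ is strictly above $(x,y)$. So each of their composition factors $T_{f'}$ has $\delta(x',y')<\delta$; in particular, they are zero when $\delta=0$. By induction, $\Tor_j(-,k)$ vanishes on both for $j\ge g+\delta$.

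Let $i>g+\delta$. The vanishing of $\Tor_{i+1}(M/M',k)$ and $\Tor_i(M,k)$ gives $\Tor_i(M',k)=0$. Since also $\Tor_{i-1}(M'',k)=0$, we get $\Tor_i(M'/M'',k)=0$.
\end{proof}

\begin{proposition}\label{prop:algebra}
Let $C$ be skeletal and satisfy condition \textup{(4)} or \textup{(5)} of Theorem~\ref{thm:main}. Then $C$ is rigid, $\bw(C)$ is finite, and $\bw(C)\le g(C)+2\ell(C)$.
\end{proposition}
\begin{proof}
Every $\Z C$-lattice has finite projective dimension; under (5) this follows from Lemma~\ref{lem:lattice}. Every finite-dimensional $\Q C$-module is the rationalization of a lattice. So $K_0(\Z C)$ surjects onto the Grothendieck group of these modules. By Lemmas~\ref{lem:simple} and~\ref{lem:k0},
\[
\sum_{x\in\Ob C}\#\{\text{simple }\Q\Aut(x)\text{-modules}\}\le\#\Ob C.
\]
A non-trivial finite group has at least two irreducible rational representations. Hence $C$ is rigid.

Next, every $\F_pC$ has finite global dimension, also under (4). Choose a lattice $L_x$ whose rationalization is the simple $\Q C$-module at $x$. Then $L_x/pL_x$ has finite projective dimension. It is one-dimensional at $x$ and vanishes at $y$ unless $x\preceq y$. Its composition factors are therefore $S_x$, once, and modules $S_y$ with $x\prec y$. By descending induction on $x$, each simple $\F_pC$-module has finite projective dimension.

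Now apply Lemma~\ref{lem:compare} for each $\F_p$, and Lemma~\ref{lem:lattice} to the constant lattice on $\Tw C$.
\end{proof}

\section{The necessary conditions}\label{sec:necessity}

\begin{proposition}\label{prop:necessity}
We have $\gld kC\le\bw(C)$ for every field $k$, and $\gld\Z C\le\bw(C)+1$. If $q\colon D\to C$ is a localization with $D$ finite and direct, then $\bw(C)$ is at most the height of $D$, and idempotents split in $C$.
\end{proposition}
\begin{proof}
Regard a projective resolution of $\Z$ over $\Z\Tw C$ as a resolution of the bimodule $\Z C$. It is split exact as a complex of right modules. Tensoring it over $\Z C$ with a left module $V$ therefore gives a resolution of $V$. For $f\colon x\to y$, this operation turns $F_f$ into $F_y\otimes V(x)$. The latter is projective over $kC$ if $V$ is a $kC$-module, and projective over $\Z C$ if $V$ is a free abelian group. The first syzygy of any $\Z C$-module is a free abelian group, so both inequalities follow.

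Let $q$ be as stated, and let $\mathcal{S}$ be the $(\infty,1)$-category of spaces. The restriction $q^*\colon\Fun(C,\mathcal{S})\to\Fun(D,\mathcal{S})$ is fully faithful. So the counit $q_!q^*C(x,-)\to C(x,-)$ is an equivalence. By the pointwise formula for $q_!$, its value at $y$ is the evident map
\[
\coprod_{f\colon x\to y}\N D_f\longrightarrow C(x,y).
\]
Thus each $\N D_f$ is weakly contractible. Hence $R(D)$ is a resolution of $\Z$ by finite free modules, and its length is the height of $D$.

Tensor this resolution with finite-dimensional $\Q C$-modules. We find that their Grothendieck group is generated by the classes of $\Q\otimes F_y$ for $y\in C$. Its rank is therefore at most the number of isomorphism classes of objects of $C$. A skeleton $E$ of the idempotent completion of $C$ is finite and has an equivalent category of modules. By Lemma~\ref{lem:simple}, the rank is at least $\#\Ob E$. So the fully faithful functor $C\to E$ is essentially surjective.
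\end{proof}

\section{Realization of resolutions by cells}\label{sec:cells}

In this section we prove the following proposition.

\begin{proposition}\label{prop:cells}
Let $C$ be rigid, and let $n\ge\max\{4,\bw(C)\}$ be an integer. Then there is a categorical equivalence $K\to\N C$ with $K$ finite of dimension at most $n$.
\end{proposition}

\subsection{The chain complex of a cell category}

Let $A$ be a cell category with a functor $A\to C$ that is the identity on objects. For $f\colon x\to y$, write $A_f\subseteq A(x,y)$ for the preimage of $f$. Assume that every $A_f$ is non-empty and connected. Then $f\mapsto H_r(A_f)$ is a $\Z\Tw C$-module, which we denote by $H_r(A)$.

Put $\Lambda=\Z C$, and let $O\subseteq\Lambda$ be the span of the identities. The cellular chains of the mapping spaces of $A$ form a dg ring $W$, with a surjection $W\to\Lambda$. As a graded ring, $W$ is the tensor ring over $O$ on the attached cells, an $m$-cell having degree $m-1$. The kernel $I$ of the multiplication $W\otimes_OW\to W$ is thus free, as a graded bimodule, on the elements $v\otimes1-1\otimes v$, where $v$ ranges over these cells. Define
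\[
B=\operatorname{cone}(I\to W\otimes_OW),\qquad Q(A)=\Lambda\otimes_WB\otimes_W\Lambda.
\]
All these objects have an additional grading by the morphisms of $C$; tensor products are graded by composition. So $Q(A)\to\Z$ is an augmented complex of finite free $\Z\Tw C$-modules. It has one summand $F_{\id_x}$ in degree $0$ for each object $x$, and one summand $F_f$ in degree $m$ for each $m$-cell over $f$.

\begin{lemma}\label{lem:hurewicz}
Let $r\ge1$, and suppose that $\tilde H_i(A_f)=0$ for all $f$ and all $i<r$. Then $Q(A)\to\Z$ is exact in degrees at most $r$, and $H_{r+1}(Q(A))\cong H_r(A)$ as $\Z\Tw C$-modules.
\end{lemma}
\begin{proof}
Let $J$ be the kernel of $W\to\Lambda$. Then $H_i(J)=\bigoplus_f\tilde H_i(A_f)$ and $H_0(W)=\Lambda$. The map $B\to W$ is a quasi-isomorphism of semifree right $W$-modules. So $B'=B\otimes_W\Lambda$ maps quasi-isomorphically to $\Lambda$. As $B'$ is a semifree left $W$-module, there is an exact sequence of dg $W$-$\Lambda$-bimodules
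\[
0\longrightarrow J\otimes_WB'\longrightarrow B'\longrightarrow Q(A)\longrightarrow0,
\]
whose first term computes $J\otimes^{\mathbb L}_W\Lambda$. By the K\"unneth spectral sequence, that term has no homology below degree $r$. In degree $r$ its homology is $H_r(J)\otimes_{H_0(W)}\Lambda=H_r(J)$. The long exact sequence gives the result. Every map used respects the additional grading and, on homology, both actions of $\Lambda$.
\end{proof}

\subsection{Attaching the cells}

We need to know that cells can be attached within finite simplicial sets of bounded dimension.

\begin{lemma}\label{lem:attach}
Let a cell category $A$ present the same $(\infty,1)$-category as a finite simplicial set $K$ of dimension at most $n$. Then the result of attaching an $m$-cell to $A$, with $m\le n$, is also presented by a finite simplicial set of dimension at most $n$.
\end{lemma}
\begin{proof}
Put $\Sigma X=(X\star\Delta^0)\amalg_X\Delta^0$. This simplicial set presents $[1]_{|X|}$, naturally in $X$ \cite[Section 2.2.2]{HTT}. Let $K\subseteq K^+$ be the quasicategory obtained by repeatedly attaching fillers for all inner horns. The attaching map is represented by a simplicial map $\Sigma\partial\Delta^{m-1}\to K^+$, whose source is finite of dimension less than $n$.

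Let $K^\circ\subseteq K^+$ be obtained by attaching only fillers of dimension at most $n$. The corresponding horns have dimension less than $n$. Each of the other fillers adds non-degenerate simplices only in dimensions at least $n$. By induction on the stages, $K^\circ$ contains the $(n-1)$-skeleton of $K^+$.

The attaching map therefore lands in some $K'\subseteq K^\circ$ obtained from $K$ by finitely many of these fillings. The inclusion $K\subseteq K'$ is a categorical equivalence. The pushout $K'\amalg_{\Sigma\partial\Delta^{m-1}}\Sigma\Delta^{m-1}$ is a homotopy pushout, and it is finite of dimension at most $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Start with $A=\rig[\Sk_{n-1}\N C]$. Each $A_f$ is a subcomplex of the contractible complex $\rig[\N C]_f$ and contains its $(n-2)$-skeleton. So $A_f$ is $(n-3)$-connected. Since $n\ge4$, it is simply connected.

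The complex $Q(A)$ lies in degrees $0,\dots,n-1$. Lemma~\ref{lem:hurewicz} gives an exact sequence
\[
0\to Z\to Q_{n-1}(A)\to\dots\to Q_0(A)\to\Z\to0,\qquad Z\cong H_{n-2}(A).
\]
The module $Z$ is finitely generated, and it is projective because $\bw(C)\le n$. It is stably free by Lemma~\ref{lem:k0}, applied to the rigid category $\Tw C$.

Suppose that we attach an $(n-1)$-cell along a constant map to a vertex of $A_f$. The spaces $A_{f'}$ gain only cells of dimension at least $n-2$, so they remain $(n-3)$-connected. The new generator of $W$ is a cycle of positive degree. Hence $Q(A)$ gains a direct summand $F_f$ in degree $n-1$, and $Z$ becomes $Z\oplus F_f$. After finitely many such steps we may assume that $Z\cong\bigoplus_{j=1}^sF_{f_j}$.

By the Hurewicz theorem, the $j$-th generator of $H_{n-2}(A)\cong Z$ is represented by a cellular map $S^{n-2}\to A_{f_j}$. Attach $n$-cells along these $s$ maps, and call the result $A'$. Each $A'_f$ arises from $A_f$ by adding cells of dimension at least $n-1$. So it is $(n-3)$-connected, and $H_{n-2}(A)\to H_{n-2}(A')$ is onto. This map kills the generators, so $H_{n-2}(A')=0$.

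By Lemma~\ref{lem:hurewicz}, the differential $Q_n(A')\to Z$ is now onto. Its source and target are isomorphic lattices, so it is bijective. Thus $Q(A')\to\Z$ is exact. Applying Lemma~\ref{lem:hurewicz} for successive values of $r$, we see that every $A'_f$ is acyclic. Being simply connected, it is contractible. Hence $A'\to C$ is a weak equivalence.

By Lemma~\ref{lem:attach}, $A'$ is presented by a finite simplicial set $K$ of dimension at most $n$. Since $\N C$ is a quasicategory, the equivalence is realized by a map $K\to\N C$.
\end{proof}

\section{From simplicial sets to posets}\label{sec:posets}

We need a form of \cite[Tag 02MD]{Kerodon} that controls the height.

For a simplicial set $Y$, let $Y^\#$ be the poset of its non-degenerate simplices, in which $y\le y'$ if $y$ is an iterated face of $y'$. A simplicial map $\alpha$ induces the monotone map that sends $y$ to the non-degenerate simplex of which $\alpha(y)$ is a degeneracy. Put
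\[
P(K)=\bigl((\Sd K)^\#\bigr)^{\op}.
\]
Up to opposites, this is the poset used by Waldhausen, Jahren and Rognes to triangulate simplicial sets \cite[Section 2.5]{WJR}. If $K$ is finite, then $P(K)$ is finite of height at most $\dim K$.

\begin{proposition}\label{prop:poset}
For every finite simplicial set $K$, there is a universal localization $u_K\colon\N P(K)\to K$.
\end{proposition}
\begin{proof}
The elements of $P(\Delta^m)$ are the flags $S_0\subsetneq\dots\subsetneq S_k$ of non-empty subsets of $[m]$. Sending a flag to $\max S_0$ defines a map $v_m\colon\N P(\Delta^m)\to\Delta^m$, natural in $[m]$. It is the composite
\[
\Sd\bigl((\Sd\Delta^m)^{\op}\bigr)^{\op}\longrightarrow\Sd\Delta^m\longrightarrow\Delta^m,
\]
so it is a universal localization by (L1) and (L2).

We require of $u_K$ that $u_K\circ\N P(\tau)=\tau\circ v_j$ for every simplex $\tau\colon\Delta^j\to K$. Every chain in $P(K)$ lifts to some $P(\Delta^j)$. So the requirement determines $u_K$ and makes it natural wherever it exists. We construct $u_K$ by induction on the dimension and on the number of non-degenerate simplices of top dimension. The empty case is trivial.

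Write $K=K'\amalg_{\partial\Delta^m}\Delta^m$ with $m=\dim K$, and let $\varphi\colon P(\partial\Delta^m)\to P(K')$ be the induced map. The simplicial set $\Sd\Delta^m$ is the cone on $\Sd\partial\Delta^m$. Therefore $P(K)$ consists of $P(K')$, the cone point $c$, and the cones $\hat a$ on the elements $a\in P(\partial\Delta^m)$. Apart from those in $P(K')$, the relations are
\[
\hat a\le c,\qquad \hat a\le\hat b\iff a\le b,\qquad \hat a\le y\iff\varphi(a)\le y\quad(y\in P(K')).
\]

Put $M=P(K)\setminus\{c\}$. The retraction $r\colon M\to P(K')$ with $r(\hat a)=\varphi(a)$ is monotone and satisfies $z\le r(z)$. By (L3), its nerve is a universal localization. The same holds for the analogous retraction $r_0$ of $M_0=P(\Delta^m)\setminus\{c\}$ onto $P(\partial\Delta^m)$. Consider the diagram
\[
\begin{tikzcd}[column sep=large]
\N M \ar[d,"u_{K'}r"'] & \N M_0 \ar[l] \ar[r,hook] \ar[d,"u_{\partial\Delta^m}r_0"] & \N P(\Delta^m) \ar[d,"v_m"]\\
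K' & \partial\Delta^m \ar[l] \ar[r,hook] & \Delta^m.
\end{tikzcd}
\]
The left square commutes by naturality. The right one commutes because the flags $a$ and $\hat a$ have the same smallest member.

The chains containing $c$ are the same in $P(K)$ as in $P(\Delta^m)$. So the pushout of the upper row is $\N P(K)$. By (L4), the induced map $u_K$ is a universal localization. It meets the requirement because every simplex of $K$ factors through $K'$ or through $\Delta^m$.
\end{proof}

\section{The truncated simplex categories}\label{sec:simplex}

\subsection{A criterion for localization}

\begin{lemma}\label{lem:criterion}
Let $C$ be Reedy, and let $q\colon D\to C$ be a functor with weakly contractible fibres. Suppose that morphisms of $C_+$ have $q$-cartesian lifts with any given target, and that morphisms of $C_-$ have $q$-cocartesian lifts with any given source. Then $q$ is a localization at the set $W$ of morphisms lying over identities.
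\end{lemma}
\begin{proof}
Let $F\colon D\to\mathcal{S}$ invert $W$. The space $(q_!F)(c)$ is the colimit of $F$ over the comma category $q/c$. Let $J\subseteq q/c$ be the full subcategory of pairs $(d,u\colon qd\to c)$ with $u\in C_+$. By cancellation, its morphisms lie over $C_+$.

The subcategory $J$ is reflective. Given $(d,u)$, take the Reedy factorization $u=is$ and a cocartesian lift $d\to s_!d$ of $s$. Let $\alpha\colon(d,u)\to(d',i')$ be a morphism to an object of $J$. Uniqueness of factorizations shows that $q\alpha=i''s$ for a unique $i''\in C_+$, and that $i'i''=i$. So $\alpha$ factors uniquely through $(s_!d,i)$. In particular, $J\subseteq q/c$ is cofinal.

The projection $J\to C_+/c$ is a cartesian fibration with weakly contractible fibres. By (L1), it is a localization at its fibrewise morphisms. Hence it is cofinal, and $F|_J$ descends to $C_+/c$. The latter category has the terminal object $\id_c$. It follows that $F(d)\to(q_!F)(c)$ is an equivalence for each $d$ over $c$. That is, the unit $F\to q^*q_!F$ is an equivalence.

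As $q$ is surjective on objects, $q^*$ is conservative. So it gives an equivalence $\Fun(C,\mathcal{S})\simeq\Fun(D[W^{-1}],\mathcal{S})$. By the Yoneda lemma, $D[W^{-1}]\to C$ is fully faithful. It is also essentially surjective.
\end{proof}

\subsection{The poset of subgraphs}

The path on $0,\dots,n$ has $2n+1$ cells, arranged in a row with vertices and edges alternating. An element $G\in\Phi_n$ is a non-empty set of cells containing the endpoints of each of its edges, and the order is inclusion. Recording the missing vertices and the present edges identifies subgraphs with sets of pairwise non-adjacent cells. This gives the count stated in the introduction.

The components of $G$ are intervals. Numbering them from left to right defines the functor $\pi_0\colon\Phi_n\to\Spx_{\le n}$.

\begin{proposition}\label{prop:phi}
The functor $\pi_0$ is a localization at the inclusions that are bijective on components.
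\end{proposition}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:criterion}. Given an injection $i$ into $\pi_0H$, let $H'\subseteq H$ be the union of the components in its image. A subgraph $G\subseteq H$ lies in $H'$ exactly when $\pi_0G\to\pi_0H$ factors through $i$. So $H'\subseteq H$ is a cartesian lift.

Given a surjection $s$ out of $\pi_0G$, form $G'\supseteq G$ by replacing the components in each fibre of $s$ with the smallest interval containing them. A subgraph $H\supseteq G$ contains $G'$ exactly when $\pi_0G\to\pi_0H$ factors through $s$. So $G\subseteq G'$ is a cocartesian lift.

Finally, consider the fibre over $[k]$. For $0\le j\le k+1$, let $\alpha_j(G)$ be obtained by replacing the components numbered $0,\dots,j-1$ with the isolated vertices $0,\dots,j-1$. For $j\le k$, let $\beta_j(G)$ be obtained from $\alpha_j(G)$ by extending component $j$ leftwards to the vertex $j$. These are monotone self-maps of the fibre, and $\alpha_j\le\beta_j\ge\alpha_{j+1}$. Since $\alpha_0$ is the identity and $\alpha_{k+1}$ is constant, the fibre is contractible.
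\end{proof}

\subsection{Reduction of the height}

Call an inclusion $G\subseteq H$ in $\Phi_n$ \emph{short} if $H\setminus G$ has at most two cells, or if it contains no two adjacent cells. If $G\subseteq G'\subseteq H'\subseteq H$ and $G\subseteq H$ is short, then so is $G'\subseteq H'$. The chains $G_0\subseteq\dots\subseteq G_m$ with $G_0\subseteq G_m$ short therefore form a simplicial subset $X_n\subseteq\N\Phi_n$.

The only set of more than $n$ pairwise non-adjacent cells is the set of all vertices. This is not of the form $H\setminus G$, since $G$ contains a vertex. Hence $\dim X_n\le\max\{n,2\}$.

For a simplicial set $Y$, put
\[
Y^\diamond=\Delta^0\star Y\star\Delta^0,\qquad Y^\partial=(\Delta^0\star Y)\cup_Y(Y\star\Delta^0)\subseteq Y^\diamond.
\]

\begin{lemma}\label{lem:anodyne}
The inclusion $X_n\subseteq\N\Phi_n$ is inner anodyne.
\end{lemma}
\begin{proof}
We first note that $Y^\partial\subseteq Y^\diamond$ is inner anodyne if $Y$ is weakly contractible. The operation sending an inclusion $Y_0\subseteq Y$ to $Y^\partial\cup Y_0^\diamond\subseteq Y^\diamond$ takes the horn $\Lambda^m_i\subseteq\Delta^m$ to the inner horn $\Lambda^{m+2}_{i+1}\subseteq\Delta^{m+2}$. By saturation, it takes anodyne maps to inner anodyne maps. Apply this to the inclusion of a vertex $Y_0\subseteq Y$, and observe that $Y^\partial\subseteq Y^\partial\cup Y_0^\diamond$ is a pushout of $\Lambda^2_1\subseteq\Delta^2$.

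Now list the inclusions $G\subseteq H$ that are not short, in increasing order of $\#(H\setminus G)$. For each, adjoin all chains from $G$ to $H$. This is a pushout of $Y^\partial\subseteq Y^\diamond$, where $Y$ is the nerve of the open interval $(G,H)$. It remains to show that $Y$ is contractible.

Let $G^+$ be obtained from $G$ by adding every cell of $H\setminus G$ that has no proper face in $H\setminus G$. Then $G\subsetneq G^+\subsetneq H$, because $H\setminus G$ contains an edge together with one of its endpoints. For $G'\in(G,H)$ we also have $G'\cap G^+\in(G,H)$. The inclusions $G'\supseteq G'\cap G^+\subseteq G^+$ contract $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
The first assertion is Proposition~\ref{prop:phi}. An inclusion that is bijective on components is a composite of steps, each extending one component by an edge and a vertex. These steps are edges of $X_n$. By Lemma~\ref{lem:anodyne}, the map $X_n\to\N\Spx_{\le n}$ is a localization at them.

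Since $X_n$ lies in the nerve of a poset, $\Sd X_n=\N(X_n^\#)$. By (L1) and (L2), the functor
\[
X_n^\#\longrightarrow\Spx_{\le n},\qquad(G_0\subsetneq\dots\subsetneq G_m)\longmapsto\pi_0G_m,
\]
is a localization. For $n\ge2$, its source has height at most $n$.

For the lower bound, the Dold--Kan correspondence identifies right $\Q\Spx_{\le n}$-modules with rational chain complexes in degrees $0,\dots,n$. For $m\geq1$, the projective cover of the simple complex $\Q[m]$ has kernel $\Q[m-1]$, and $\Q[0]$ is projective. So $\Q[n]$ has projective dimension $n$. Proposition~\ref{prop:necessity} gives $h(\Spx_{\le n})\ge n$.
\end{proof}

\section{Examples from acyclic posets}\label{sec:examples}

Let $P$ be a non-empty finite poset. Let $\hat P$ be obtained by adjoining a new least element $\bot$ and a new greatest element $\top$.

We compute global dimensions as follows. Let $A=O\oplus\mathfrak r$ be a finite-dimensional $k$-algebra, where the subalgebra $O$ is a product of copies of $k$ and $\mathfrak r$ is a nilpotent ideal. Then $\gld A$ is the supremum of the degrees in which the reduced bar complex $\mathfrak r^{\otimes_O\bullet}$ has homology. For $A=k\hat P$, the positive-degree part of this complex is a direct sum over the pairs $a<b$. The summand for $a<b$ is the augmented chain complex of the open interval $(a,b)$, shifted up by $2$.

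\subsection{Categories without a Reedy structure}

Define a category $C_P$ as follows. Its objects are the elements of $P$, an object $x$ representing both $\bot$ and $\top$, and a zero object $o$. Besides identities and zero morphisms, it has one morphism $(a<b)$ for each strict relation in $\hat P$. For $b\in P$, the composite of $(a<b)$ and $(b<c)$ is $(a<c)$. The composite of $(a<\top)$ and $(\bot<c)$ is zero.

\begin{proposition}\label{prop:nonreedy}
The category $C_P$ satisfies condition \textup{(5)} of Theorem~\ref{thm:main} if and only if $\tilde H_*(P;\Z)=0$. If $C_P$ has a Reedy structure, then $P$ is contractible.
\end{proposition}
\begin{proof}
The only idempotents are identities and zero morphisms, and they split. The zero morphisms span an ideal of $kC_P$ that is a matrix algebra, hence a direct factor. Let $A$ be the other factor. Its radical is spanned by the morphisms $(a<b)$.

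Cut each string in the reduced bar complex of $A$ at its interior visits to $x$. Composites through $x$ vanish, so this decomposes the positive-degree part of the complex into a direct sum of tensor products of the summands described above. The summand for $\bot<\top$ can occur as a factor any number of times, and all its tensor powers occur. Each product has at most two other factors. By the K\"unneth formula, $\gld A$ is finite exactly when $\tilde H_*(P;k)=0$. Letting $k$ range over the fields $\F_p$ proves the first assertion.

Suppose that $C_P$ has a Reedy structure $(C_-,C_+)$. By cancellation, split monomorphisms lie in $C_+$ and split epimorphisms lie in $C_-$. So every zero morphism has its Reedy factorization through $o$. Let $a\in P$ be minimal and $b\in P$ maximal. The non-zero morphisms $b\to x$ and $x\to a$ have no proper factorizations, so each lies in $C_+$ or in $C_-$. Their composite is zero. This forces $b\to x$ to lie in $C_+$ and $x\to a$ to lie in $C_-$.

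By cancellation, for $c\in P$ the non-zero morphism $x\to c$ is not in $C_+$, and the non-zero morphism $c\to x$ is not in $C_-$. So the Reedy factorization of $x\to c$ passes through some $r(c)\le c$ in $P$. If $c\le c'$, factoring $r(c)\to c'$ shows that $r(c)\le r(c')$. The Reedy factorization of $r(c)\to x$ passes through some $c_0\ge r(c)$ in $P$. This $c_0$ is the middle object of the Reedy factorization of $(\bot<\top)$, so it does not depend on $c$. The inequalities $c\ge r(c)\le c_0$ contract $P$.
\end{proof}

\subsection{Sharpness of the height bound}

Now let $P$ be the face poset of a triangulation of the presentation complex of
\[
\Gamma=\langle s,t\mid s^3=t^5=(st)^2\rangle.
\]
This complex is two-dimensional and acyclic. Its fundamental group $\Gamma$ is the binary icosahedral subgroup of $SU(2)$.

We use the theorem of Gerstenhaber and Rothaus \cite{GR}: a system of $m$ equations in $m$ unknowns over a compact connected Lie group has a solution in that group if its matrix of exponent sums is non-singular. Brady, Leary and Nucinkis \cite{BLN} used acyclic $2$-complexes in a similar way to separate algebraic from geometric dimension for groups with torsion.

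\begin{proposition}\label{prop:sharp}
For this poset, $\bw(\hat P)=3$ and $h(\hat P)=4$.
\end{proposition}
\begin{proof}
The open interval $(\bot,\top)$ is acyclic. All other open intervals have dimension at most $1$, and some are circles. So $\gld k\hat P=3$ for every field $k$. Since $\ell(\hat P)=0$, Propositions~\ref{prop:algebra} and~\ref{prop:necessity} give $\bw(\hat P)=3$.

The poset $\hat P$ itself has height $4$. Suppose that it is a localization of a finite direct category $D$ of height at most $3$. Adjoin to $\N D$ a left and a right inverse of each inverted edge, using two new edges and two new $2$-simplices. We obtain a categorical equivalence $q\colon K\to\N\hat P=(\N P)^\diamond$, with $K$ finite of dimension at most $3$.

For a convex subset $T\subseteq\hat P$, the description by words shows that $\rig[q^{-1}\N T]$ is a full subcategory of $\rig[K]$. So $q^{-1}\N T\to\N T$ is a categorical equivalence. Apply this to $P$, $P\cup\{\bot\}$ and $P\cup\{\top\}$. By gluing, $K'=q^{-1}((\N P)^\partial)$ maps by a categorical equivalence to $(\N P)^\partial$.

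The space $\rig[\N\hat P](\bot,\top)$ is the realization of the poset of possibly empty chains in $P$. Its subspace $\rig[(\N P)^\partial](\bot,\top)$ corresponds to the non-empty chains. Choosing vertices $u,v$ of $K$ over $\bot,\top$, we get $\rig[K'](u,v)\simeq|P|$.

Each non-degenerate $m$-simplex of $K$ outside $K'$ runs from a vertex $u'$ over $\bot$ to a vertex $v'$ over $\top$. A word contains at most one such simplex. Attaching it changes $\Map(u,v)$ by a pushout of
\[
\Map(v',v)\times S^{m-2}\times\Map(u,u')\subseteq\Map(v',v)\times D^{m-1}\times\Map(u,u'),
\]
where the outer factors are contractible. Up to homotopy, the contractible space $\rig[K](u,v)$ is therefore obtained from $|P|$ by attaching finitely many cells of dimension at most $2$.

After collapsing a forest, we may assume that no $0$-cells are attached. The relative homology vanishes. So there are equally many new $1$-cells and $2$-cells, and the matrix of exponent sums is invertible. By \cite{GR}, the inclusion $\Gamma\to SU(2)$ extends to the fundamental group of this contractible space. This is a contradiction.
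\end{proof}

\section{Conclusion: proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All conditions and invariants in the statement are unchanged by equivalences of finite categories. So we may assume that $C$ is skeletal.

A finite poset is direct, so (2) implies (1). By Proposition~\ref{prop:necessity}, (1) implies both (4) and (5), and also $g(C)\le\bw(C)\le h(C)$.

Assume (4) or (5). By Proposition~\ref{prop:algebra}, $C$ is rigid, $\bw(C)$ is finite, and $\bw(C)\le g(C)+2\ell(C)$. Proposition~\ref{prop:cells} then gives (3), with a simplicial set of dimension at most $\max\{4,\bw(C)\}$. By Proposition~\ref{prop:poset}, (3) implies (2), with a poset whose height is at most the dimension of the simplicial set. This proves the equivalences and the inequalities.

If $D\to C$ is a localization with $D$ finite and direct, then so is $P(\N D)\to C$, by Proposition~\ref{prop:poset} and (L1). The height of $P(\N D)$ is at most that of $D$. So the least heights in (1) and (2) agree. Finally, Proposition~\ref{prop:sharp} shows that the constant $4$ cannot be lowered.
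\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).

\bibitem{BK} C. Barwick and D. M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012).

\bibitem{BW} H.-J. Baues and G. Wirsching, \emph{Cohomology of small categories}, J. Pure Appl. Algebra 38 (1985).

\bibitem{BM} C. Berger and I. Moerdijk, \emph{On the homotopy theory of enriched categories}, Q. J. Math. 64 (2013).

\bibitem{BR} J. E. Bergner and C. Rezk, \emph{Reedy categories and the $\Theta$-construction}, Math. Z. 274 (2013).

\bibitem{BLN} N. Brady, I. J. Leary and B. E. A. Nucinkis, \emph{On algebraic and geometric dimensions for groups with torsion}, J. London Math. Soc. (2) 64 (2001).

\bibitem{DS} G. Dalezios and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Linear Reedy categories, quasi-hereditary algebras and model structures}, arXiv:2409.06823.

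\bibitem{EG} S. Eilenberg and T. Ganea, \emph{On the Lusternik--Schnirelmann category of abstract groups}, Ann. of Math. 65 (1957).

\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962).

\bibitem{HPN} Y. Harpaz, J. Nuiten and M. Prasma, \emph{The abstract cotangent complex and Quillen cohomology of enriched categories}, J. Topol. 11 (2018); arXiv:1612.02608.

\bibitem{KS} N. Kraus and C. Sattler, \emph{Space-valued diagrams, type-theoretically (extended abstract)}, preprint, 2017.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Kerodon} J. Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem{Sato} G. Sato, \emph{Presentation of finite Reedy categories as localizations of finite direct categories}, arXiv:2502.05096.

\bibitem{Steinberg} B. Steinberg, \emph{Representation Theory of Finite Monoids}, Universitext, Springer, 2016.

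\bibitem{Swan} R. G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. 71 (1960).

\bibitem{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007).

\bibitem{Volpe} M. Volpe, \emph{Finiteness and finite domination in stratified homotopy theory}, arXiv:2412.04745.

\bibitem{WJR} F. Waldhausen, B. Jahren and J. Rognes, \emph{Spaces of PL Manifolds and Categories of Simple Maps}, Ann. of Math. Stud. 186, Princeton University Press, 2013.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965).

\end{thebibliography}

\end{document}
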